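\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1}\ }{\hfill$\square$\par\medskip}
\newenvironment{rem}{\par\medskip\noindent{\bf Remark}\ }{\par\medskip}

\title{Non-contractible periodic orbits on twisted cotangent bundles:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Hamiltonian which is supported in a cotangent disc bundle and is large on the
zero section has one-periodic orbits in prescribed free homotopy classes. By a
theorem of Niche, when the base is negatively curved such orbits still exist in
the presence of a weak magnetic field. We give a short proof of this theorem
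which uses no Floer homology and no hyperbolic dynamics. It rests on one Jacobi
field estimate, the Brouwer degree and the Arzel\`a-Ascoli theorem. The proof
also gives an explicit $C^0$ bound for the admissible magnetic fields, which is
optimal on hyperbolic surfaces.
\end{abstract}

\section{Introduction}

This article is about non-contractible periodic orbits on cotangent bundles whose
symplectic form is twisted by a magnetic field. Our purpose is to show that, over
a negatively curved base, these orbits can be found by finite-dimensional
calculus. We first recall the situation without a magnetic field.

Let $(M,g)$ be a closed connected Riemannian manifold. We write
$U_R=\{\|p\|<R\}$ and $\overline U_r=\{\|p\|\le r\}$ for the open and closed disc
bundles in $T^*M$, and we identify $M$ with the zero section $\overline U_0$. Fix
a non-trivial free homotopy class $\alpha$ of loops in $M$, or equivalently in
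$T^*M$, and let $l_\alpha$ be the length of a shortest closed geodesic in
$\alpha$. The following result is due to Biran, Polterovich and Salamon for flat
tori and negatively curved manifolds, and to Weber in general.

\begin{teo} {\bf (\cite{bps}, \cite{weber})} \label{teo-bps}
If $H$ is smooth and compactly supported in $S^1\times U_R$ and
$\min_{S^1\times M}H>R\,l_\alpha$, then the flow of $H$ for the canonical form
$\omega_0=d\lambda$ has a one-periodic orbit in $\alpha$.
\end{teo}

It is proved by placing $H$ between two functions of $\|p\|$ and showing that the
continuation map between their filtered Floer homologies is not zero. Niche
\cite{niche} extended the theorem to the twisted forms
$\omega=\omega_0+\pi^*\sigma$, where $\sigma$ is a $C^1$-small closed $2$-form on
a negatively curved $M$. He computes the Floer homology of the two outer
functions from the structural stability of Anosov flows and Po\'zniak's
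Morse-Bott theorem. Gong \cite{gong} remarked that the Morse-Bott hypothesis
seems hard to verify for the twisted form, and gave a second proof. It combines
Weber's computation with an invariance theorem for Floer homology under
deformations of the symplectic form, and it only needs $\sigma$ to be
$C^0$-small. Our argument uses none of these results, nor Theorem \ref{teo-bps}.

From now on $M$ has dimension $n\ge2$ and sectional curvature at most
$-\kappa^2$, with $\kappa>0$. A magnetic field is a closed $2$-form $\sigma$ on
$M$, and $\|\sigma\|_{C^0}$ is the maximum of $|\sigma(v,w)|$ over pairs of unit
vectors. We set $S^1=\R/\mathbb Z$ and $\lambda=p\,dq$, and we define Hamiltonian
vector fields by $\iota_{X_H}\omega=-dH$. (To pass to the opposite convention,
reverse the time in $H$ and the orientation of $\alpha$.) We prove the following.

\begin{teo} \label{teo-main}
Let $0\le r<R$. Let $H\in C^\infty(S^1\times T^*M)$ vanish outside
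$S^1\times U_R$, and suppose that
\[
c:=\min_{S^1\times\overline U_r}H>R\,l_\alpha .
\]
Then, for every magnetic field with $\|\sigma\|_{C^0}\le\kappa r$, the flow of
$H$ for $\omega=\omega_0+\pi^*\sigma$ has a one-periodic orbit in $\alpha$.
\end{teo}

The two main theorems of \cite{niche} follow, with the same constant
$R\,l_\alpha$.

\begin{cor} {\bf (Thms 3 and 4, \cite{niche})} \label{cor-niche}
Let $H\in C^\infty(S^1\times T^*M)$ vanish outside $S^1\times U_R$.
\begin{itemize}
\item[a)] If $H>R\,l_\alpha$ on $S^1\times M$, there is
$\epsilon=\epsilon(H,g)>0$ such that the flow of $H$ for $\omega$ has a
one-periodic orbit in $\alpha$ whenever $\|\sigma\|_{C^1}<\epsilon$.
\item[b)] If $H>R\,l_\alpha$ on $S^1\times V$ for a neighbourhood $V$ of $M$, the
same holds with $\epsilon=\epsilon(V,g)$.
\end{itemize}
\end{cor}

Indeed, in a) choose $r>0$ so that $H>R\,l_\alpha$ on $S^1\times\overline U_r$,
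and in b) choose $r>0$ so that $\overline U_r\subset V$. In both cases $r<R$,
since $H$ is positive on $\overline U_r$, and $\epsilon=\kappa r$ works.

\begin{rem}
In \cite{niche}, part b) also requires each $H_t$ to be constant on $V$ and to
attain its maximum there. These assumptions are not needed. In the uniform
version given in \cite{gong}, the bound on $\sigma$ depends in addition on
$\alpha$, on bounds for the size and the support of $H$, and on the margin by
which $H$ exceeds $R\,l_\alpha$. On the other hand, \cite{gong} and \cite{weber}
treat manifolds which are not negatively curved, and we do not.
\end{rem}

Niche used constant fields on hyperbolic surfaces to show that $\epsilon$ must
depend on $H$ in part a). The same classical example (see also \cite{gg}) shows
that the bound $\kappa r$ cannot be increased.

\begin{prop} \label{prop-sharp}
Let $M$ be a closed oriented surface of curvature $-1$ with area form $\Omega$.
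Let $0\le r<R$ and $\sigma=\mu\Omega$ with $\mu>r$. Then there are Hamiltonians
compactly supported in $U_R$, with arbitrarily large minimum on $\overline U_r$,
whose periodic orbits for $\omega$ are all contractible.
\end{prop}

Several ingredients of our proof are borrowed. The bounded primitive of $\sigma$
is an equivariant form of a construction of Gromov \cite{gromov}; see
\cite{merry} for the use of bounded primitives in finding closed magnetic
geodesics. Modifying a Hamiltonian outside its support, and then discarding the
new orbits by their action, is the method of Viterbo \cite{viterbo} and Hofer and
Zehnder \cite{hz}, carried over to cotangent bundles in \cite{hv}. Lemma
\ref{lem-saddle} is a variant of Rabinowitz's saddle point theorem \cite{rab}.
Discrete actions like ours appear in the work of Chaperon \cite{chaperon} and of
Robbin and Salamon \cite{rs}. The closest finite-dimensional predecessor that we
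know is the article of Gol\'e \cite{gole}. Using twist maps and Conley theory, he
finds non-contractible orbits over negatively curved manifolds, for Hamiltonians
equal to $\|p\|^2$ at the boundary of a disc bundle. For relatives of Theorem
\ref{teo-bps} in which discs are replaced by cones or by Finsler discs, see
\cite{xue} and \cite{gongxue}.

What we add is the choice of the modification. It depends on a single component
of the momentum, in coordinates where the deck transformation of $\alpha$ is
affine and expands the directions transverse to its axis. The new orbits can then
be written down explicitly, and compactness is nearly immediate. The magnetic
geodesic flow never enters the argument.

Section \ref{tools} contains three lemmas, two on negative curvature (section
\ref{neg-curv}) and one on saddle points (section \ref{saddle}). Theorem
\ref{teo-main} is proved in section \ref{proofs}: we modify $H$ in section
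\ref{constru-k}, find approximate orbits in section \ref{discrete} and pass to
the limit in section \ref{limit}. Section \ref{counter} gives the example of
Proposition \ref{prop-sharp}.

\section{Tools}
\label{tools}

Throughout, $\|\cdot\|$ is a Riemannian norm, $|\cdot|$ is the Euclidean norm and
$l=l_\alpha$. Objects lifted to the universal cover $\tM$ keep their names.

\subsection{Coordinates and primitives on negatively curved manifolds}
\label{neg-curv}

Lift a closed geodesic of length $l$ in $\alpha$ to a unit speed geodesic
$\gamma:\R\to\tM$, which we call the axis. Let $\varphi$ be the deck
transformation with $\varphi(\gamma(s))=\gamma(s+l)$. Every path from a point $q$
to $\varphi(q)$ projects to a loop in $\alpha$.

We use the following standard fact (see \cite{bo}, section 3). In a complete
simply connected manifold of non-positive curvature, the normal exponential map
of a complete geodesic is a diffeomorphism. The distance $\rho$ to the geodesic
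corresponds to the length of normal vectors and, where $\rho>0$, its gradient
$\nabla\rho$ is the unit tangent field of the normal geodesics.

Let $E_s:\R^{n-1}\to\dot\gamma(s)^\perp$ be a parallel orthonormal frame along
$\gamma$. Then $d\varphi\circ E_s=E_{s+l}\circ A$ for a constant orthogonal
matrix $A$. We identify $\R\times\R^{n-1}$ with $\tM$ by
\[
q=(s,y)\longmapsto\exp_{\gamma(s)}\bigl(e^{-s}E_s\,y\bigr).
\]
The axis is $\{y=0\}$, we have $\rho=e^{-s}|y|$, and
\begin{equation} \label{eq:deck}
\varphi(s,y)=(s+l,\;e^{l}Ay).
\end{equation}
The factor $e^{-s}$ was inserted to make $\varphi$ expand $y$. The maps
$h_\tau(s,y)=(s,\tau y)$, $0\le\tau\le1$, commute with $\varphi$ and contract
$\tM$ to the axis along the normal geodesics.

\begin{lemma} \label{lem-jacobi}
Let $w$ be a tangent vector at a point $q$ with $\rho=\rho(q)>0$, and assume that
$w\perp\nabla\rho$. Then
\[
\|dh_\tau(w)\|\le\frac{\cosh(\kappa\rho\tau)}{\cosh(\kappa\rho)}\,\|w\|,
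\qquad 0\le\tau\le1 .
\]
\end{lemma}

\begin{pf}
Assume $w\ne0$ and put $a=\kappa\rho$. The field $J(\tau)=dh_\tau(w)$ is a Jacobi
field along the geodesic $\tau\mapsto h_\tau(q)$, whose speed is $\rho$. It does
not vanish for $\tau>0$, and it is orthogonal to the geodesic because
$\rho\circ h_\tau=\tau\rho$. The Jacobi equation gives
$\langle J'',J\rangle\ge a^2\|J\|^2$. Moreover $J(0)$ is tangent to the axis,
while $J'(0)$ is normal to it since $E_s$ is parallel. So $\langle J,J'\rangle$
starts at $0$ and is non-decreasing. It follows that $j=\|J\|$ satisfies
\[
j'\ge0,\qquad j''\ge\langle J'',J\rangle/j\ge a^2j\qquad\text{on }(0,1].
\]
Hence $W=j'\cosh a\tau-aj\sinh a\tau$ is non-decreasing and
$\lim_{\tau\to0}W\ge0$. Therefore $(j/\cosh a\tau)'=W/\cosh^2a\tau\ge0$. As
$j(1)=\|w\|$, the lemma follows.
\end{pf}

\begin{lemma} \label{lem-geom}
\begin{itemize}
\item[a)] We have $\|ds\|\le1$ on $\tM$, and $\|dy\|$ is bounded on every set on
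which $s$ is bounded.
\item[b)] On $\tM$, the form $\sigma$ has a smooth $\varphi$-invariant primitive
$\theta$ which vanishes at the points of the axis and satisfies
$\|\theta\|\le\|\sigma\|_{C^0}/\kappa$.
\end{itemize}
\end{lemma}

\begin{pf}
By continuity, it is enough to prove the estimates where $\rho>0$.

a) We have $ds(\nabla\rho)=0$, and $|ds(w)|=\|dh_0(w)\|\le\|w\|$ for
$w\perp\nabla\rho$. Thus $\|ds\|\le1$. Next, $|y|$ and $\|dy\|$ are bounded by
some constant $B$ on the compact set $\{|s|\le S,\ \rho\le1\}$. On $\{\rho>1\}$
consider the radial projection $P(q)=h_{1/\rho(q)}(q)$ to $\{\rho=1\}$. It
preserves $s$, and $dP(\nabla\rho)=0$. On vectors orthogonal to $\nabla\rho$ we
have $dP=dh_{1/\rho}$, so Lemma \ref{lem-jacobi} gives
$\|dP\|\le\cosh\kappa/\cosh\kappa\rho$. Differentiating $y=\rho\cdot(y\circ P)$,
we obtain
\[
\|dy\|\le B+B\,\frac{\rho\cosh\kappa}{\cosh\kappa\rho}
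\qquad\text{on }\{|s|\le S,\ \rho>1\},
\]
and the right-hand side is bounded.

b) Define
\[
\theta_q(w)=\int_0^1\sigma\bigl(\partial_\tau h_\tau(q),\,dh_\tau(w)\bigr)\,d\tau .
\]
The homotopy formula gives $d\theta=\sigma-h_0^*\sigma=\sigma$, since the image
of $h_0$ is a curve. The form $\theta$ vanishes at the points of the axis, and it
is invariant because $h_\tau$ commutes with $\varphi$. Finally
$\theta(\nabla\rho)=0$, while for a unit vector $w\perp\nabla\rho$ Lemma
\ref{lem-jacobi} gives
\[
|\theta(w)|\le\|\sigma\|_{C^0}\int_0^1
\rho\,\frac{\cosh(\kappa\rho\tau)}{\cosh(\kappa\rho)}\,d\tau
=\|\sigma\|_{C^0}\,\frac{\tanh(\kappa\rho)}{\kappa},
\]
which is at most $\|\sigma\|_{C^0}/\kappa$.
\end{pf}

\subsection{A saddle point lemma}
\label{saddle}

The next lemma contains all the topology in the proof.

\begin{lemma} \label{lem-saddle}
Give $\R^m\times\R^m$ and $\R^m$ complete Riemannian metrics for which the
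projection $(q,p)\mapsto q$ does not increase lengths. Let $\Phi$ be a smooth
function on $\R^m\times\R^m$. Suppose that, for a point $q^*$ and constants $c$
and $C$,
\[
\Phi(q,0)\ge c\ \text{ for all }q,\qquad \Phi(q^*,p)\le C\ \text{ for all }p .
\]
Then for every $\epsilon>0$ there is a point at which $\Phi\ge c$ and
$\|\nabla\Phi\|\le\epsilon$.
\end{lemma}

\begin{pf}
The vector field $\nabla\Phi/\sqrt{1+\|\nabla\Phi\|^2}$ has norm less than $1$,
so its flow $\psi_\tau$ is complete. Let $Q_\tau(q)$ be the first component of
$\psi_\tau(q,0)$. Then $Q_0$ is the identity and
$\mathrm{dist}(Q_\tau(q),q)\le\tau$ for $\tau\ge0$. Fix $\tau_0>0$ with
$\tau_0\,\epsilon^2/\sqrt{1+\epsilon^2}>C-c$. Let $D\subset\R^m$ be an open
Euclidean ball containing the compact set
$\{q:\mathrm{dist}(q,q^*)\le\tau_0\}$. For $0\le\tau\le\tau_0$, the map $Q_\tau$
omits the value $q^*$ on $\partial D$. By the homotopy invariance of the Brouwer
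degree, $Q_{\tau_0}(q)=q^*$ for some $q\in D$.

Along the path $\psi_\tau(q,0)$, $0\le\tau\le\tau_0$, the function $\Phi$ is
non-decreasing, starts at a value $\ge c$ and ends at a value $\le C$. If
$\|\nabla\Phi\|>\epsilon$ on the whole path, then $\Phi$ would increase by at
least $\tau_0\,\epsilon^2/\sqrt{1+\epsilon^2}>C-c$, which is impossible.
\end{pf}

\section{Proof of Theorem \ref{teo-main}}
\label{proofs}

The plan is as follows. Translating the fibres of $T^*\tM$ by $\theta$ removes
the magnetic term. Since $\|\theta\|\le r$, the translated Hamiltonian is still
at least $c$ on the zero section. We modify it in a half-space of each fibre,
where it vanishes, and call the result $K$. The discretized action of $K$ is then
at least $c$ on paths in the zero section, and is bounded above on paths lying
over the uniformly parametrized axis. Lemma \ref{lem-saddle} gives approximate
orbits, and a subsequence converges to an orbit of $K$ with action at least $c$.
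The orbits created by the modification have action less than $c$, so this one
comes from $H$.

\subsection{Construction of $K$}
\label{constru-k}

Let $p=(\xi,\eta)\in\R\times\R^{n-1}$ be the momenta conjugate to $q=(s,y)$, so
that $T^*\tM=\R^n\times\R^n$. By (\ref{eq:deck}), the cotangent lift of
$\varphi$, which we denote by the same letter, is
\begin{equation} \label{eq:lift}
\varphi(s,y,\xi,\eta)=(s+l,\;e^{l}Ay,\;\xi,\;e^{-l}A\eta).
\end{equation}
Let $\theta$ be the primitive from Lemma \ref{lem-geom}, so that
$\|\theta\|\le r$. The map $(q,p)\mapsto(q,p-\theta_q)$ commutes with $\varphi$
and pulls $\omega=d(\lambda+\pi^*\theta)$ back to $d\lambda$. Put
\[
G(t,q,p)=H(t,q,p-\theta_q).
\]
To prove the theorem, it is therefore enough to find a solution
$x:[0,1]\to\R^{2n}$ of the standard Hamilton equations
$\dot x=X_G=(\partial_pG,-\partial_qG)$ with $x(1)=\varphi(x(0))$.

The coordinate field $\partial_s$ is $\varphi$-invariant. Hence so is the smooth
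function
\[
u(q,p)=-(p-\theta_q)(\partial_s)-R\,\|\partial_s\|=-\xi-b(q),
\]
where $b=R\,\|\partial_s\|-\theta(\partial_s)$. On the axis, $b=R$. If
$\|p-\theta_q\|<R$, then $u<0$. Consequently $u<0$ on the zero section, and $G=0$
on $\{u\ge0\}$.

Choose $\delta>0$ with $l(R+\delta)<c$. Let $f:\R\to\R$ be a smooth function with
$0\le f'\le2l$, such that $f=0$ on $(-\infty,0]$ and $f'=2l$ on
$[\delta,\infty)$. The function $lu-f(u)$ is at most $l\delta$ for $u\le\delta$
and is decreasing for $u\ge\delta$. Over the axis $-\xi=R+u$, so
\begin{equation} \label{eq:axis}
-f(u)-l\xi\le l(R+\delta)<c\qquad\text{whenever }y=0 .
\end{equation}
We define the $\varphi$-invariant Hamiltonian
\[
K=G-f(u).
\]
It has the following properties, uniformly in $t$:
\begin{itemize}
\item[a)] $K(t,q,0)\ge c$ for all $q$;
\item[b)] $K-l\xi\le\max H+c$ whenever $y=0$;
\item[c)] $\partial_\xi K$ is bounded, $\partial_\eta K$ is bounded when $s$ is
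bounded, and $\partial_qK$ is bounded when $q$ is bounded;
\item[d)] for $q$ in a bounded set, there is a constant $\Xi$ such that
$\partial_\xi K=0$ for $\xi\ge\Xi$ and $\partial_\xi K=2l$ for $\xi\le-\Xi$.
\end{itemize}
Property a) holds because $K(t,q,0)=H(t,q,-\theta_q)$ and $\|\theta\|\le r$.
Property b) follows from (\ref{eq:axis}). For c) and d), note that
\[
\partial_\xi K=ds(\partial_pG)+f'(u),\qquad
\partial_\eta K=dy(\partial_pG),\qquad
\partial_qK=\partial_qG+f'(u)\,\partial_qb .
\]
The vector $\partial_pG\in T_q\tM$ is a value of the fibre derivative of $H$, so
its $g$-norm is bounded. Lemma \ref{lem-geom} a) now gives the first two bounds
in c). Over a bounded set of points $q$, the support of $G$ is bounded, and so
are $b$ and $\partial_qb$. This gives the last bound in c), as well as d).

\subsection{The discrete action of $K$}
\label{discrete}

The action of a path $x=(q,p):[0,1]\to\R^{2n}$ is
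\[
\cA_K(x)=\int_0^1\bigl(K(t,x)-p\cdot\dot q\bigr)\,dt .
\]
For $N\ge2$ put $t_k=k/N$. Given points $z_k=(q_k,p_k)=(s_k,y_k,\xi_k,\eta_k)$,
$0\le k<N$, we define
\[
\Phi_N(z_0,\dots,z_{N-1})=\sum_{k=0}^{N-1}
\Bigl(\frac1N\,K(t_k,z_k)-p_k\cdot(q_{k+1}-q_k)\Bigr),
\qquad q_N:=\varphi(q_0).
\]
By (\ref{eq:lift}), $\Phi_N$ does not change when $\varphi$ is applied to all the
$z_k$. Set $p_{-1}=(\xi_{-1},\eta_{-1}):=(\xi_{N-1},e^{l}A^{-1}\eta_{N-1})$. This
is the momentum which $\varphi$ sends to $p_{N-1}$. Differentiating $\Phi_N$, we
find for $0\le k<N$ that
\begin{align}
q_{k+1}-q_k&=\frac1N\,\partial_pK(t_k,z_k)-\partial_{p_k}\Phi_N,
\label{eq:q}\\
p_k-p_{k-1}&=-\frac1N\,\partial_qK(t_k,z_k)+\partial_{q_k}\Phi_N .
\label{eq:p}
\end{align}

To measure gradients, we use on $\R^n$ and $\R^{2n}$ the $\varphi$-invariant
metrics
\[
ds^2+e^{-2s}|dy|^2\qquad\text{and}\qquad
ds^2+e^{-2s}|dy|^2+d\xi^2+e^{2s}|d\eta|^2,
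\]
and on $N$-tuples the product metrics. They are complete, because $s$ is bounded
along any path of finite length, and where $s$ is bounded they are comparable to
the Euclidean metrics.

If all the $p_k$ vanish, then $\Phi_N\ge c$ by a). If $q_k=(lt_k,0)$ for all $k$,
then by b)
\[
\Phi_N=\frac1N\sum_{k=0}^{N-1}\bigl(K(t_k,z_k)-l\xi_k\bigr)\le\max H+c .
\]
So Lemma \ref{lem-saddle} gives, for each $N$, points $z_0,\dots,z_{N-1}$ with
\begin{equation} \label{eq:approx}
\Phi_N\ge c,\qquad\|\nabla\Phi_N\|\le N^{-2},\qquad 0\le s_0<l .
\end{equation}
The last condition is arranged by applying a power of $\varphi$ to all the $z_k$,
which preserves the first two. In what follows, the constants in $O(\cdot)$ are
independent of $N$ and $k$.

\begin{prop} \label{prop-bounds}
For large $N$, the points in (\ref{eq:approx}) satisfy $z_k=O(1)$, and the last
terms of (\ref{eq:q}) and (\ref{eq:p}) are $O(N^{-2})$.
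\end{prop}

\begin{pf}
We bound $s$, $y$, $\eta$ and $\xi$, in this order.

Since $|\partial_{\xi_k}\Phi_N|\le N^{-2}$, equation (\ref{eq:q}) and c) give
$s_{k+1}-s_k=O(1/N)$. Thus $s_k=O(1)$. Our metric is then uniformly comparable to
the Euclidean one at the points $z_k$, so all the partial derivatives of $\Phi_N$
are $O(N^{-2})$.

Now (\ref{eq:q}) and c) give $y_{k+1}-y_k=O(1/N)$. Hence
\[
(e^l-1)\,|y_0|=|y_N|-|y_0|=O(1),
\]
and so $y_k=O(1)$.

As the $q_k$ are bounded, (\ref{eq:p}) and c) give $p_k-p_{k-1}=O(1/N)$. Hence
\[
(e^l-1)\,|\eta_{N-1}|=|\eta_{-1}|-|\eta_{N-1}|=O(1),
\]
and so $\eta_k=O(1)$.

Finally, summing the $s$-components of (\ref{eq:q}), we get
\[
l=s_N-s_0=\frac1N\sum_{k=0}^{N-1}\partial_\xi K(t_k,z_k)+O(1/N).
\]
For large $N$, the average on the right is therefore neither $0$ nor $2l$. By d),
the $\xi_k$ are not all $\ge\Xi$ and not all $\le-\Xi$. Since they differ from
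one another by $O(1)$, they are bounded.
\end{pf}

\subsection{Proof of Theorem \ref{teo-main}}
\label{limit}

Let $x_N:[0,1]\to\R^{2n}$ be the piecewise linear path with
$x_N(t_k)=(q_k,p_{k-1})$ for $0\le k\le N$. By the definitions of $q_N$ and
$p_{-1}$, we have $x_N(1)=\varphi(x_N(0))$. Equations (\ref{eq:q}) and
(\ref{eq:p}) and Proposition \ref{prop-bounds} show that, for $t_k<t<t_{k+1}$,
\[
x_N(t)=z_k+O(1/N),\qquad \dot x_N(t)=X_K(t_k,z_k)+O(1/N).
\]
The $z_k$ lie in a fixed compact set and $K$ is smooth. So the paths $x_N$ are
uniformly bounded and uniformly Lipschitz, and
\[
\dot x_N=X_K(t,x_N)+O(1/N),\qquad \cA_K(x_N)=\Phi_N+O(1/N).
\]
By the Arzel\`a-Ascoli theorem, a subsequence converges uniformly to a path $x$.
Its derivatives converge in $L^\infty$ to $X_K(t,x)$. Using (\ref{eq:approx}), we
conclude that
\[
\dot x=X_K(t,x),\qquad x(1)=\varphi(x(0)),\qquad \cA_K(x)\ge c .
\]

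We claim that $u\le0$ along $x$. Suppose that $u(x(t))=u_0>0$ for some $t$. On
the open set $\{u>0\}$ we have $K=-f(u)$, so $u$ is a first integral there. The
set of times at which $u(x(t))=u_0$ is thus open and closed, and it is all of
$[0,1]$. Since $u=-\xi-b(q)$, Hamilton's equations give
\[
\dot s=f'(u_0),\qquad \dot y=0 .
\]
The conditions $s(1)=s(0)+l$ and $|y(1)|=e^l|y(0)|$ force $\dot s=l$ and $y=0$.
But then (\ref{eq:axis}) yields
\[
\cA_K(x)=\int_0^1\bigl(-f(u)-l\xi\bigr)\,dt<c,
\]
a contradiction. This proves the claim.

On $\{u\le0\}$ we have $f'(u)=0$, and hence $X_K=X_G$. So $x$ is a solution of
$\dot x=X_G(t,x)$ with $x(1)=\varphi(x(0))$. As explained in section
\ref{constru-k}, the path $(q(t),\,p(t)-\theta_{q(t)})$ then projects to a
one-periodic orbit of $H$ for $\omega$, in the class $\alpha$. \hfill$\square$

\subsection{Proof of Proposition \ref{prop-sharp}}
\label{counter}

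Choose $r<r_1<r_2<\min(\mu,R)$. Let $H=F(\|p\|)$, where $F$ is smooth, equals an
arbitrarily large constant on $[0,r_1]$ and vanishes on $[r_2,\infty)$. A
non-constant orbit of $H$ lies on a level $\|p\|=v$ with $0<v<\mu$. There it is a
reparametrized orbit of $\frac12\|p\|^2$, that is, the motion of a unit charge
with speed $v$ in the field $\mu\Omega$. Its projection to $M$ therefore has
constant geodesic curvature of absolute value $\mu/v>1$, and lifts to a circle in
the hyperbolic plane. A non-contractible periodic orbit would have an unbounded
lift, so there is none. \hfill$\square$

\end{document}
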